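\documentclass[runningheads, a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{restate}{Theorem}
\newcommand{\bd}[1]{{\boldsymbol #1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pts}{\mathcal{P}}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On Hat Guessing without Large Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Winning the hat guessing game on a graph with $q$ colors takes at least $q$ players, and a clique of $q$ players suffices. Gadouleau and Georgiou reduced the clique number to $\varepsilon q$ with $C_\varepsilon q$ players, but the known constructions with clique number $o(q)$ all have superlinear size. We show that $(1+\varepsilon)q$ players can win on a graph with clique number $O_\varepsilon(\log^3 q)$. The strategy comes from the characteristic function of Ma, Sun and Yu. It also answers a question of Alon, Ben-Eliezer, Shangguan and Tamo on linear strategies: there is a graph that is linearly solvable with $25$ colors but not with $23$.

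{\bf MSC classes:} 05C57 05D40 51E21
\end{abstract}

\section{Introduction}

In~\cite{BHKL} Butler, Hajiaghayi, Kleinberg and Leighton studied the following game. Each vertex of a graph $G$ is a player, who wears a hat of one of $q$ colors and sees only the hats of the neighbors. The players simultaneously guess their own colors, by a strategy fixed in advance. The graph is \textit{$q$-solvable} if some strategy gives at least one correct guess for every assignment of hats. The largest such $q$ is the \textit{hat guessing number} $\HG(G)$.

The clique $K_q$ is the smallest $q$-solvable graph, and Butler et al.\ asked whether a polynomial number of players suffices when $K_q$ is forbidden. Gadouleau and Georgiou~\cite{GG} gave $q$-solvable graphs of polynomial size with clique number $o(q)$. They also gave ones with $C_\varepsilon q$ vertices and clique number at most $\varepsilon q$, where $C_\varepsilon$ grows as $\varepsilon\to0$. These results, and the later ones that we know of, leave the following question open (the wording is ours).

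\begin{question}\label{q-clique}
Are there $q$-solvable graphs with $O(q)$ vertices and clique number $o(q)$? In other words, can the hat guessing number be linear in the number of vertices when the clique number is not?
\end{question}

For a prime power $q$, a graph is \textit{linearly $q$-solvable} if the players can win with colors in $\F_q$ and with every guess an affine function of the visible hats. Ordinary solvability is preserved when the number of colors decreases. Alon, Ben-Eliezer, Shangguan and Tamo observed that this is not clear for linear solvability, and asked for a counterexample.

\begin{question}[Alon et al.~\cite{ABST}, Section 1.3]\label{q-linear}
Is there a graph that is linearly $q$-solvable but not linearly $p$-solvable, for some prime powers $p<q$?
\end{question}

We answer both questions affirmatively: i) polylogarithmic cliques are enough, even with asymptotically the least possible number of players; ii) linear solvability is not monotone in the size of the field.

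\begin{theorem}\label{mainTheorem}
There is an absolute constant $C$ such that, for every $0<\varepsilon\le1$ and every integer $q\ge2$, there is a $q$-solvable graph with at most $(1+\varepsilon)q$ vertices and clique number at most $C\varepsilon^{-5}\log^3q$.
\end{theorem}

\begin{theorem}\label{linearTheorem}
There is a graph on $31$ vertices that is linearly $25$-solvable but not linearly $23$-solvable. Moreover, for every prime power $k\ge4$ and all large $m$, there is a graph that is linearly $k^m$-solvable but not linearly $p$-solvable for any prime $p\ge\frac89k^m$.
\end{theorem}

We write $[n,\omega]_q$ for a $q$-solvable graph with at most $n$ vertices and clique number at most $\omega$. Taking $\varepsilon=1/\log q$ in Theorem~\ref{mainTheorem} gives $[(1+o(1))q,\,O(\log^8q)]_q$.

Our starting point is the work of Ma, Sun and Yu~\cite{MSY} on marking the lines of a grid. They index the coordinates by vectors $\bd i\in\mathbb Z_k^m$ and partition the grid by the \textit{characteristic function} $\sum_{\bd i}x_{\bd i}\cdot\bd i$, whose value singles out one direction. In their game everybody sees everybody else. We keep the index vectors over a small field $\F_k$, but let the hats range over an extension $\F_{k^m}$. The characteristic function then has $m+1$ entries in a space of dimension $m$ over $\F_k$. These entries always satisfy a linear relation, and the relation singles out a player. To test his or her own relation, a player needs only one linear combination of the entries, and many hats cancel from that combination. The corresponding edges can be deleted (Theorem~\ref{criterion}). We then choose the index vectors at random and show that the deleted edges destroy all large cliques (Theorem~\ref{base}).

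\vskip10pt
\noindent{\bf Related Work}

Alon et al.~\cite{ABST} asked how large $\HG(G)$ can be when the clique number is bounded, and proved the bound $n^{(r-1)/r-o(1)}$ for the complete $r$-partite graph with parts of size $n$. Alon and Chizewer~\cite{AC} showed that a book graph with clique number $d+1$ and $d^{d+3}+d$ vertices is $d^{d-2}$-solvable. This gives small cliques with $q(\log q)^{O(1)}$ players. They also asked whether the random graph $G(n,1/2)$ has hat guessing number $o(n)$. In the other direction, Ran{\dj}elovi\'c~\cite{Ran} recently proved $\HG(K_{n,n})\le(1+o(1))n/\log\log n$, and Shurman and Sibley~\cite{SS} gave upper bounds for graphs of large maximum degree. Linear strategies were studied in~\cite{ABST,AC}, mostly through nonexistence results.

Several of our tools are borrowed. The linear relation above expresses the classical fact that a subgeometry is a blocking set; see Bruen~\cite{Bruen} for the plane. The visibility condition in Theorem~\ref{criterion} is that of a low-rank matrix fitting a graph, introduced by Haemers~\cite{Haemers} and applied to upper bounds for linear strategies in~\cite{ABST}. We count cliques by the method of Kleitman and Winston~\cite{KW}. Sampling an orthogonality graph to remove large cliques is familiar from Ramsey theory~\cite{AR,CF}.

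\vskip10pt
\noindent{\bf Notations and Preliminaries}

\noindent
Graphs are simple and undirected, and $u\sim v$ means that $u$ and $v$ are adjacent. A vertex does not count as its own non-neighbor. Vectors are written in boldface, and $\ip{\bd a}{\bd b}=\sum_ia_ib_i$. For a prime power $k$ and $m\ge1$, let $\Pts\subset\F_k^{m+1}$ contain one nonzero vector from each one-dimensional subspace. We call its elements \textit{points}, and put
\[
N=|\Pts|=\frac{k^{m+1}-1}{k-1}<\frac{k}{k-1}\,k^m .
\]
The following standard facts show that the number of vertices in Theorem~\ref{mainTheorem} is asymptotically optimal.

\begin{proposition}\label{necessary}
A $q$-solvable graph has at least $q$ vertices, and is $q'$-solvable for every $q'\le q$.
\end{proposition}

Indeed, under uniformly random hats each player is correct with probability $1/q$. For the second statement, use only $q'$ of the colors and replace any other guess arbitrarily.

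\vskip10pt
Section~\ref{section-clique} proves Theorem~\ref{mainTheorem}, and Section~\ref{section-linear} proves Theorem~\ref{linearTheorem}. Section~\ref{section-conclusion} gives an application to all graphs of large minimum degree and lists some open problems.

\section{$[n,\omega]_q$ for General $q$}\label{section-clique}

The first step reduces the problem to a sparse set of values of $q$. We use the lexicographic product, as Gadouleau and Georgiou do, and include the short proof.

\begin{proposition}[\cite{GG}]\label{blowup}
Given $[n,\omega]_q$, we have $[tn,t\omega]_{tq}$ for every integer $t\ge1$.
\end{proposition}

\begin{proof}
Replace each vertex $v$ by a clique $\{v_j: j\in\mathbb Z_t\}$ and each edge by a complete bipartite graph. Use the colors $\mathbb Z_q\times\mathbb Z_t$, and let $(X_v,Y_v)$ be the sum of the hats in the clique of $v$. Every $v_j$ can compute the guess $g_v$ that $v$ would make if each neighbor $w$ wore $X_w$. Player $v_j$ guesses the color that would make $(X_v,Y_v)=(g_v,j)$. Some $v$ has $X_v=g_v$, and then $v_j$ is correct for $j=Y_v$.
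\qed
\end{proof}

The base case is $q=k^m$. The next two theorems provide the strategy and the graph, respectively.

\begin{theorem}\label{criterion}
Let $k$ be a prime power and $m\ge1$. Suppose that the vertices $u$ of $G$ have labels $\bd a_u\in\Pts$, that every point occurs as a label, and that no $\bd a_u$ lies in the $\F_k$-span of the labels of the non-neighbors of $u$. Then $G$ is linearly $k^m$-solvable.
\end{theorem}

\begin{proof}
Let $q=k^m$ and regard $\F_k$ as a subfield of $\F_q$. By the assumption on spans, each vertex $v$ has a vector $\bd b_v\in\F_k^{m+1}$ with
\begin{equation}\label{dual}
\ip{\bd a_v}{\bd b_v}=1,\qquad \ip{\bd a_u}{\bd b_v}=0\quad\text{for every non-neighbor $u$ of $v$}.
\end{equation}
For an assignment $\bd x=(x_v)$ of hats in $\F_q$, define the \textit{characteristic function}
\[
\bd\chi(\bd x)=\sum_v x_v\cdot\bd b_v\ \in\ \F_q^{m+1}.
\]
Player $u$ guesses $-\sum_{v\sim u}\ip{\bd a_u}{\bd b_v}\,x_v$, which is a linear function of the hats that $u$ sees. Two observations show that this strategy wins.
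\begin{enumerate}
\item By (\ref{dual}),
\[
\ip{\bd a_u}{\bd\chi(\bd x)}=x_u+\sum_{v\sim u}\ip{\bd a_u}{\bd b_v}\,x_v .
\]
So $u$ is correct exactly when $\ip{\bd a_u}{\bd\chi(\bd x)}=0$.

\item The field $\F_q$ has dimension $m$ over $\F_k$, so the $m+1$ entries of $\bd\chi(\bd x)$ are linearly dependent over $\F_k$. After scaling the dependency, we get a point $\bd a\in\Pts$ with $\ip{\bd a}{\bd\chi(\bd x)}=0$. A player with label $\bd a$ is then correct. \qed
\end{enumerate}
\end{proof}

For example, $m=1$ shows that $K_{q+1}$ with any matching removed is $q$-solvable whenever $q$ is a prime power. For $q=3$ this recovers the known $3$-solvability of the $4$-cycle~\cite{GG}.

To construct the graph we work in a larger space. Let $q=k^m$ and $\ell=\lfloor\log_2q\rfloor+1$, so that $\ell\ge2$ and $q<2^\ell$. Put
\[
\Omega=\{(\bd a,\bd b)\in\Pts\times\F_k^{m+1}\mid\ip{\bd a}{\bd b}=1\},\qquad T=64k^3\ell q .
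\]
Each point is the first entry of exactly $q$ elements of $\Omega$, so $|\Omega|=Nq<2q^2$. Call $(\bd a,\bd b)$ and $(\bd a',\bd b')$ \textit{orthogonal} if $\ip{\bd a}{\bd b'}=\ip{\bd a'}{\bd b}=0$. No element is orthogonal to itself.

\begin{proposition}\label{supersat}
If $X\subseteq\Omega$ and $|X|\ge T$, then some element of $X$ is orthogonal to at least $|X|/(2k^2\ell)$ elements of $X$.
\end{proposition}

\begin{proof}
Write $r=m+1$. A point that occurs as a first entry in $X$ occurs between $1$ and $2^\ell-1$ times. Group the elements of $X$ into $\ell$ classes, according to the interval $[2^i,2^{i+1})$ containing this multiplicity. Let $Y$ be a largest class, with interval $[d,2d)$. Then
\[
y:=|Y|\ge|X|/\ell\ge64k^{r+2}.
\]

Let $f(\bd a)$ and $g(\bd b)$ count the elements of $Y$ with first entry $\bd a$ and with second entry $\bd b$, respectively. We have $f(\bd a)<2d$. At most $y/d$ different first entries occur in $Y$, so $g(\bd b)\le y/d$. Hence
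\[
\|f\|_2\,\|g\|_2\le\sqrt{2dy}\cdot\sqrt{y^2/d}=\sqrt2\,y^{3/2}.
\]

Fix a nontrivial additive character $\psi$ of $\F_k$. The number of ordered orthogonal pairs in $Y$ equals $k^{-2}\sum_{\lambda,\mu\in\F_k}E(\lambda,\mu)$, where
\[
E(\lambda,\mu)=\sum_{(\bd a,\bd b)\in Y}\ \sum_{(\bd a',\bd b')\in Y}\psi\big(\lambda\ip{\bd a}{\bd b'}+\mu\ip{\bd a'}{\bd b}\big).
\]
For $\lambda\ne0$, the matrix $H_\lambda=\big(\psi(\lambda\ip{\bd a}{\bd b})\big)_{\bd a,\bd b\in\F_k^r}$ is $k^{r/2}$ times a unitary matrix. There are three cases.
\begin{enumerate}
\item $\lambda=\mu=0$. Then $E(\lambda,\mu)=y^2$.

\item Exactly one of $\lambda,\mu$ is nonzero, say $\lambda$. Then $E(\lambda,0)=f^{\mathsf T}H_\lambda\,g$, which has modulus at most $\sqrt2\,k^{r/2}y^{3/2}$.

\item Both are nonzero. The matrix of summands, indexed by all of $\F_k^{2r}$, is $H_\lambda\otimes H_\mu$ with its columns permuted. It has norm $k^r$, so $|E(\lambda,\mu)|\le k^ry$.
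\end{enumerate}
The number of ordered orthogonal pairs in $Y$ is therefore at least
\[
\frac{y^2}{k^2}\left(1-2\sqrt2\,\sqrt{\frac{k^{r+2}}{y}}-\frac{k^{r+2}}{y}\right)
\ge\frac{y^2}{k^2}\left(1-\frac{2\sqrt2}{8}-\frac1{64}\right)\ge\frac{y^2}{2k^2}.
\]
So some element is orthogonal to at least $y/(2k^2)\ge|X|/(2k^2\ell)$ others.
\qed
\end{proof}

\begin{theorem}\label{base}
Let $k$ be a prime power, $m\ge1$, $q=k^m$ and $\ell=\lfloor\log_2q\rfloor+1$. There is a linearly $q$-solvable graph on $N$ vertices with clique number at most $101k^3\ell^3$ and independence number at most $m+1$.
\end{theorem}

\begin{proof}
For each $\bd a\in\Pts$, independently choose $\bd b_{\bd a}$ uniformly among the $q$ vectors with $\ip{\bd a}{\bd b_{\bd a}}=1$. Let $G$ have the vertex set
\[
R=\{(\bd a,\bd b_{\bd a})\mid\bd a\in\Pts\}\subseteq\Omega,
\]
with two distinct vertices adjacent unless they are orthogonal. Label each vertex by its first entry.

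The functional $\ip{\cdot}{\bd b_{\bd a}}$ is $1$ on $\bd a$ and $0$ on the labels of all non-neighbors of $(\bd a,\bd b_{\bd a})$. So $G$ is linearly $q$-solvable by Theorem~\ref{criterion}. For the same reason the labels of an independent set are linearly independent, which bounds its size by $m+1$. It remains to bound the clique number.

\vskip5pt
Let $K\subseteq\Omega$ contain no two orthogonal elements. Fix an order of $\Omega$, start with $X=\Omega$ and $S=\emptyset$, and repeat the following step while $|X|\ge T$. Let $z$ be the first among the elements of $X$ that are orthogonal to the largest number of elements of $X$.
\begin{itemize}
\item If $z\in K$, move $z$ from $X$ to $S$, and delete from $X$ all elements orthogonal to $z$.
\item If $z\notin K$, delete $z$ from $X$.
\end{itemize}
At the end $S\subseteq K\subseteq S\cup X$, the sets $S$ and $X$ are disjoint, and $|X|<T$. Running the procedure with $S$ in place of $K$ gives the same steps. Thus the final $X$ depends only on $S$, and we denote it by $X(S)$.

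By Proposition~\ref{supersat}, each addition to $S$ multiplies $|X|$ by at most $e^{-1/(2k^2\ell)}$. Before the last addition we still have $|X|\ge T$, and $|\Omega|/T<q<2^\ell$. Hence
\[
|S|\le1+2k^2\ell\cdot\ell\ln2\le h,\qquad\text{where }h=2k^2\ell^2 .
\]

\vskip5pt
Let $s=100k^3\ell^3$, and suppose that $G$ has a clique $K$ of size $h+s$. Then $R$ contains the corresponding set $S$ and at least $s$ elements of $X(S)$. Any $j$ distinct elements of $\Omega$ all lie in $R$ with probability $q^{-j}$ if their first entries are distinct, and with probability $0$ otherwise. By the union bound, such a clique exists with probability at most
\[
\sum_{j=0}^h\binom{Nq}{j}q^{-j}\cdot\binom Ts q^{-s}\le(h+1)N^h\left(\frac{eT}{qs}\right)^{s}.
\]
Since $N<2^{\ell+1}$ and $\ell\ge2$, we have
\[
(h+1)N^h\le2^{(\ell+2)h}\le2^{4k^2\ell^3}<2^s,\qquad \frac{eT}{qs}=\frac{64e}{100\ell^2}<\frac12 .
\]
So the probability is less than $1$, and some choice of $G$ has clique number below $h+s\le101k^3\ell^3$.
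\qed
\end{proof}

We can now deduce the main theorem.

\begin{restate}[Restated]
There is an absolute constant $C$ such that, for every $0<\varepsilon\le1$ and every integer $q\ge2$, we have $[(1+\varepsilon)q,\;C\varepsilon^{-5}\log^3q]_q$.
\end{restate}

\begin{proof}
Let $k$ be the power of $2$ with $4/\varepsilon\le k<8/\varepsilon$. There are two cases.
\begin{enumerate}
\item $q<k^2$. Take $K_q$, whose clique number is less than $64\varepsilon^{-2}$.

\item $q\ge k^2$. Choose $m\ge1$ with $k^{m+1}\le q<k^{m+2}$, and let $t=\lceil q/k^m\rceil$. Then $t\le k^2$ and $q\le tk^m\le(1+1/k)q$. Apply Proposition~\ref{blowup} to the $k^m$-solvable graph of Theorem~\ref{base}. The result is $tk^m$-solvable, hence $q$-solvable by Proposition~\ref{necessary}. Its number of vertices is
\[
tN\le\frac{k}{k-1}\,tk^m\le\frac{k+1}{k-1}\,q\le\Big(1+\frac4k\Big)q\le(1+\varepsilon)q .
\]
Its clique number is at most $k^2\cdot101k^3(2\log_2q)^3=O(\varepsilon^{-5}\log^3q)$. \qed
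\end{enumerate}
\end{proof}

\section{Linear Strategies for Prime $p$}\label{section-linear}

The strategy of Theorem~\ref{criterion} avoids large cliques by using a proper subfield. In this section we show that over a prime field, a linear strategy with few players always contains a large clique. The tool is the following theorem of Blokhuis.

\begin{proposition}[\cite{Blokhuis}]\label{plane}
Let $p$ be an odd prime. A set of fewer than $3(p+1)/2$ points of $\PG(2,p)$ that meets every line contains a line.
\end{proposition}

Its extension to higher dimensions is also known~\cite{Heim}. We give a short derivation.

\begin{proposition}\label{space}
Let $p$ be an odd prime and $d\ge2$. A set $B$ of fewer than $3(p+1)/2$ points of $\PG(d,p)$ that meets every hyperplane contains a line.
\end{proposition}

\begin{proof}
We use induction on $d$, starting from Proposition~\ref{plane}. Let $d\ge3$. The projection of $B$ from a point $P\notin B$ meets every hyperplane of $\PG(d-1,p)$, so it contains a line. This means that there is a plane $\pi_P$ through $P$ in which all $p+1$ lines through $P$ meet $B$. In particular $|B\cap\pi_P|\ge p+1$.

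Choose $P\notin B$ and then $P'\notin B\cup\pi_P$. The latter is possible because at least $p^3>|B|$ points lie outside $\pi_P$. The distinct planes $\pi_P$ and $\pi_{P'}$ share at least $2(p+1)-|B|>(p+1)/2$ points of $B$. So they meet in a line $L$ with $|B\cap L|\ge(p+3)/2$.

Suppose that $L$ has a point $P''\notin B$. At least $p$ lines through $P''$ other than $L$ meet $B$, and they do so in distinct points outside $L$. Then $|B|\ge p+(p+3)/2=3(p+1)/2$, a contradiction. Hence $L\subseteq B$.
\qed
\end{proof}

\begin{proposition}\label{prime}
Let $p$ be an odd prime, and let $G$ be a linearly $p$-solvable graph with $n\le3p/2$ vertices. Then $G$ has a set of $p$ vertices within which the non-edges form a matching. In particular its clique number is at least $p/2$.
\end{proposition}

\begin{proof}
In a linear strategy, player $u$ is correct exactly when $\ip{\bd w_u}{\bd x}=c_u$ for some fixed $\bd w_u\in\F_p^n$ and $c_u\in\F_p$. The vector $\bd w_u$ has entry $1$ at $u$ and entry $0$ at every non-neighbor of $u$. Let $B\subseteq\PG(n,p)$ consist of the points represented by the vectors $(\bd w_u,-c_u)$ and by $\bd e=(\bd 0,1)$.

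Consider the hyperplane with normal vector $(\bd x,x_0)$. If $x_0=0$, it contains $\bd e$. Otherwise we may assume $x_0=1$, and it contains the point of any player who is correct on $\bd x$. So $B$ meets every hyperplane. As $|B|\le n+1<3(p+1)/2$, Proposition~\ref{space} shows that $B$ contains a line.

We thus obtain $p$ players whose vectors $(\bd w_u,-c_u)$ are pairwise non-proportional and lie in one two-dimensional space. Suppose that one of them, $u$, has two non-neighbors $v$ and $v'$ among the others. The vectors of $v$ and $v'$ span this space, and both have entry $0$ at $u$. This is impossible, because the vector of $u$ has entry $1$ there.
\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{linearTheorem}.}
For the first statement take $k=5$ and $m=2$, so that $N=31$. Call a point \textit{isotropic} if $\ip{\bd a}{\bd a}=0$. Let $G$ be the graph on $\Pts$ in which two distinct points $\bd a,\bd a'$ are non-adjacent exactly when neither is isotropic and $\ip{\bd a}{\bd a'}=0$. We check the two claims separately.
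\begin{enumerate}
\item An isotropic point has no non-neighbors. The non-neighbors of any other point $\bd a$ lie in $\bd a^\perp$, which does not contain $\bd a$. By Theorem~\ref{criterion}, $G$ is linearly $25$-solvable.

\item The isotropic points form a nondegenerate conic, so there are $6$ of them. For an isotropic point $\bd c$, the line $\bd c^\perp$ is the tangent at $\bd c$ and contains $5$ non-isotropic points. Every line has $6$ points, so $G$ has $(25\cdot6-6\cdot5)/2=60$ non-edges. Each vertex lies in at most $6$ of them, so any $23$ vertices span at least $60-8\cdot6=12$ non-edges. A matching on $23$ vertices has at most $11$ edges. Since $31\le3\cdot23/2$, Proposition~\ref{prime} shows that $G$ is not linearly $23$-solvable.
\end{enumerate}

For the second statement, take the graph of Theorem~\ref{base}. If $k\ge4$ and $p\ge\frac89k^m$, it has $N<\frac43k^m\le\frac32p$ vertices. Its clique number is $O_k(m^3)$, which is less than $p/2$ when $m$ is large. By Proposition~\ref{prime} it is not linearly $p$-solvable. Note that for large $m$ there are primes $p$ with $\frac89k^m\le p<k^m$, by the prime number theorem.
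\qed

\section{Conclusion and Remarks}\label{section-conclusion}

We have shown that a graph with polylogarithmic cliques can have hat guessing number asymptotic to its number of vertices, and that linear solvability is not monotone in the size of the field. Theorem~\ref{criterion} is not limited to graphs designed for it. It applies to every graph in which each player misses only a few hats.

\begin{theorem}\label{denseTheorem}
If $G$ has $n$ vertices and every vertex has at most $\frac{\ln n}{4\ln\ln n}$ non-neighbors, then $\HG(G)=(1-o(1))n$, uniformly in $G$ as $n\to\infty$.
\end{theorem}

\noindent The proof is in the appendix. Under this hypothesis the largest clique may have only $O(n\ln\ln n/\ln n)$ vertices, as a complete multipartite graph shows.

We do not know the least possible clique number of a $q$-solvable graph with $O(q)$ vertices. We have not tried to optimize the exponent $3$, and our method does not decide whether the clique number can be bounded. It also does not settle the question of Alon and Chizewer on $G(n,1/2)$. However, Theorem~\ref{base} with $k=2$ gives $n$-vertex graphs with $\HG(G)>n/2$ whose clique and independence numbers are both polylogarithmic. An $o(n)$ bound for random graphs must therefore use more than this Ramsey property.

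\section*{Appendix}

\noindent{\it Proof of Theorem~\ref{denseTheorem}.}
We first prove an exact statement. Let $D\ge1$ and let $k$ be a prime power. If every vertex of $G$ has at most $D$ non-neighbors and
\begin{equation}\label{size}
n\ge k^D+(4D+6)k^{D-1},
\end{equation}
then $G$ is linearly $k^D$-solvable.

Take $m=D$ and $z=4k^{D-1}$. Since $N\le k^D+2k^{D-1}$, we have $n\ge N+(D+1)z$. Greedily choose a clique $Z$ of $z$ vertices, each time discarding the non-neighbors of the chosen vertex. At least $N$ vertices remain, and each is adjacent to all of $Z$. Let $U$ consist of $N$ of them, and label $U$ by a uniformly random bijection onto $\Pts$.

Call $u\in U$ \textit{bad} if its label lies in the span of the labels of its non-neighbors in $U$. That span contains fewer than $2k^{D-1}$ points. Given the labels of the non-neighbors, the label of $u$ is uniform on at least $N-D\ge N/2$ points. So the expected number of bad vertices is at most $z$, and we fix a labeling with at most $z$ of them.

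Replace the bad vertices by distinct vertices of $Z$, which inherit their labels. In the resulting induced subgraph the new vertices have no non-neighbors, and the other vertices have gained none. By Theorem~\ref{criterion} this subgraph is linearly $k^D$-solvable, and hence so is $G$.

\vskip5pt
Now let $n$ be large, $D=\lfloor\ln n/(4\ln\ln n)\rfloor$ and $x=n^{1/D}$. Then $x\ge\ln^4n$, so $D\le x^{1/4}$. By~\cite{BHP}, the interval $[y-y^{0.525},y]$ contains a prime for every large $y$. We can therefore choose a prime $k$ with $x-2x^{2/3}\le k\le x-x^{2/3}$, and then
\[
(1-2Dx^{-1/3})\,n\le k^D\le(1-x^{-1/3})\,n .
\]
Since $(4D+6)/k=O(x^{-3/4})$, the upper bound gives (\ref{size}) for large $n$. Since $Dx^{-1/3}\to0$, the lower bound gives $\HG(G)\ge k^D=(1-o(1))n$. Finally, $\HG(G)\le n$ by Proposition~\ref{necessary}.
\qed

\end{document}
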